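\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Quartic $3$-folds with a $cA_n$ point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^4$ be a terminal factorial quartic with a point of type $cA_n$. A theorem of Ahmadinezhad and Kaloghiros asserts that $n\leq 7$, and that each $n$ from $2$ to $7$ occurs on a non-rigid such quartic. We give a short proof of this theorem, with one necessary correction: the value $n=7$ does not occur. We first show, by an elementary argument on the equation of $X$, that $n\leq 6$. We then write down, for each $2\leq n\leq 6$, a non-rigid terminal factorial quartic whose only singular point is of type $cA_n$. Factoriality is read off from the singular point, and non-rigidity from a pencil of hyperplane sections. The same pencil shows that $X$ is never rigid when $n\geq 3$.
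\end{abstract}
\maketitle

\section{Introduction}

The birational geometry of quartic hypersurfaces $X\subset\PP^4$ depends strongly on their singularities. Assume that $X$ is terminal and \emph{factorial}, meaning that all its Weil divisors are Cartier. Then $X$ is a Mori fibre space over a point. It is \emph{birationally rigid} if every Mori fibre space birational to $X$ has a point as its base and is isomorphic to $X$. This holds when $X$ is nonsingular, by Iskovskikh and Manin \cite{IM}, and when $X$ is nodal, by Mella \cite{Me04}. Corti and Mella \cite{CM04} showed that it fails for a general quartic with a $cA_2$ point.

Ahmadinezhad and Kaloghiros studied points of type $cA_n$ for arbitrary $n$. Their main theorem \cite[Theorem 1.2]{AK16} has two parts: the bound $n\leq 7$ on terminal factorial quartics, and the existence of non-rigid examples for $2\leq n\leq 7$. They derive the bound from a smoothing of $X$ and the Namikawa--Steenbrink formula for Betti numbers. For the examples, they globalise Kawakita's divisorial contractions and follow $2$-ray games on toric ambient spaces, one case at a time. A method for checking factoriality is outlined, but the checks are omitted.

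In this paper we give a direct proof that uses none of these tools. One case of the published statement cannot be proved, because it is false. The $cA_7$ example of \cite{AK16} is not factorial (Remark~\ref{notfactorial}), and the next result shows that no other example can replace it.

\begin{pro}\label{bound}
Let $X\subset\PP^4$ be a terminal quartic, not necessarily factorial, with a $cA_n$ point. Then $n\leq 7$. If $n=7$, then $X$ contains a plane or a quadric surface.
\end{pro}

This also rules out the non-factorial quartics with a $cA_8$ point that are expected in \cite[Section 3.2]{AK16}. The proof starts from the fact that the equation of $X$ factors modulo terms of order $n+1$ at the singular point. The closest precedent we know is Paemurru's bound for sextic double solids \cite{Pae24}, which is also extracted directly from the equation.

All the other assertions of \cite[Theorem 1.2]{AK16} are true, and we prove them in a stronger form.

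\begin{thm}\label{main}\
\begin{enumerate}[1.]
\item A $cA_n$ point on a terminal factorial quartic $3$-fold has $n\leq 6$.
\item For each $2\leq n\leq 6$, there is a non-rigid terminal factorial quartic $3$-fold whose only singular point is of type $cA_n$.
\item Every terminal factorial quartic $3$-fold with a $cA_n$ point, $n\geq 3$, is non-rigid.
\end{enumerate}
\end{thm}

Two choices make the examples easy to check. First, the singular point has the form $uv+g(z,t)=0$ with $g$ \emph{irreducible}, so that factoriality holds for a local reason. Second, we do not construct a Sarkisov link. Instead, we find a pencil of hyperplane sections of negative Kodaira dimension and run the Minimal Model Program (MMP) over its base. This use of a pencil is standard; see \cite[Section 2]{ACP} for the case of weighted hypersurfaces. For $n\geq 3$, our equations are variations on those of \cite[Section 4.1]{AK16}. The description of the links and the results on $cD$ and $cE$ points in \cite{AK16} are not considered here.

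\subsection*{Outline of the paper}
Section~\ref{prelim} states the standard results we use, and deduces a criterion for factoriality and one for non-rigidity. Section~\ref{sing} proves Proposition~\ref{bound}. Section~\ref{examples} gives the examples and completes the proof of Theorem~\ref{main}.

\section{Preliminary results}\label{prelim}

The ground field is $\CC$.

\begin{nt}
The coordinates on $\PP^4$ are $w,x,y,z,t$. We set $P=(1{:}0{:}0{:}0{:}0)$ and $\Pi=\{x=y=0\}$. For a quartic $X=\{F=0\}$, we write $f=F(1,x,y,z,t)$. A variable used as a subscript denotes a partial derivative, and $\mm$ is the maximal ideal of the power series ring at $P$.

Suppose that the variables are given positive weights. The weight $\wt h$ of a nonzero power series $h$ is the least weight of a monomial of $h$. Its \emph{initial form} $\ini h$ is the sum of the terms of that weight. It is a polynomial, and $\ini(hh')=\ini h\cdot\ini h'$. The words \emph{degree} and \emph{order} always refer to the ordinary grading.
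\end{nt}

\subsection*{Standard results}
We rely on the following facts.

\begin{enumerate}[(A)]
\item A $3$-fold hypersurface singularity is terminal if and only if it is an isolated compound Du Val point \cite[Section 3]{YPG}. For $n\geq 2$, it is of type $cA_n$ if and only if it is analytically isomorphic to $uv+g(z,t)=0$ with $g$ of order $n+1$ \cite[Theorem 2.8]{Kol98}.

\item If $g\in\CC\{z,t\}$ is irreducible, then $\CC\{u,v,z,t\}/(uv+g)$ is a unique factorisation domain \cite[2.2.7]{Kol91}; see also \cite[Section 2]{JK}. By faithful flatness, every Weil divisor on an algebraic variety is Cartier at a point of this analytic type.

\item The Picard group of a hypersurface in $\PP^4$ is generated by $\mathcal O(1)$ \cite[XII, 3.7]{SGA2}. Hence every surface on a factorial quartic has degree divisible by $4$.

\item If a hypersurface singularity $h(x_1,\dots,x_m)=0$ is canonical, then $\wt h<\wt(x_1\cdots x_m)$ for all positive integer weights \cite[(4.6)]{YPG}.

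\item Let $W$ be a nonsingular projective $3$-fold with a morphism onto $\PP^1$. The MMP over $\PP^1$ produces a terminal $\mathbb Q$-factorial $3$-fold $Y$, birational to $W$ over $\PP^1$. Either $K_Y$ is nef over $\PP^1$, or there is a Mori fibre space structure $Y\to S$ over $\PP^1$ \cite{Mo88,KM98}.
\end{enumerate}

\subsection*{A criterion for factoriality}

\begin{lem}\label{local}
Let $3\leq a\leq b$ be integers, and give $(u,v,z,t)$ the weights $(\frac12,\frac12,\frac1a,\frac1b)$. Let $f\in\CC\{u,v,z,t\}$ have initial form $uv+cz^a+dt^b$, with $cd\neq0$. Then $(f=0)$ is a $cA_{a-1}$ point. It is factorial if $a$ and $b$ are coprime.
\end{lem}

\begin{proof}
Write $f=\ini f+r$. The terms of $r$ have weight $>1$, so $r\in\mm^3$. We apply the Morse lemma with parameters $z,t$ \cite[Section 11.1]{AGV}. The equations $f_u=f_v=0$ have a unique solution $u=\xi(z,t)$, $v=\eta(z,t)$ through the origin, and a change of coordinates takes $f$ to $uv+g(z,t)$, where $g=f(\xi,\eta,z,t)$.

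The pair $(\xi,\eta)$ is the adic limit of the iterates of $(u,v)\mapsto(-r_v,-r_u)$, starting from $(0,0)$. All terms of $r_u$ and $r_v$ have weight $>\frac12$, so the same holds for $\xi$ and $\eta$. It follows that $\ini g=cz^a+dt^b$, and in particular $g$ has order $a$. If $a$ and $b$ are coprime, then $\ini g$ is an irreducible polynomial, so $g$ is irreducible. Now use (A) and (B).
\end{proof}

\subsection*{A criterion for non-rigidity}

\begin{lem}\label{pencil}
Let $X$ be a terminal quartic that does not contain $\Pi$. Assume that $\wt f\geq\wt(xzt)$ for some positive integer weights with $\wt x=\wt y$. Then $X$ is birational to a Mori fibre space $Y/S$ with $\dim S\geq1$.
\end{lem}

\begin{proof}
Let $T=X\cap\{y=sx\}$ for general $s\in\CC$. By Bertini's theorem, $T$ is nonsingular away from the finite set $\Sing X$ and the curve $X\cap\Pi$. Fix a nonsingular point of $X$ on each component of this curve. At most one hyperplane of the pencil is tangent to $X$ at such a point, so $T$ is nonsingular there. Thus $T$ is a quartic surface with isolated singularities. In particular it is irreducible and normal, and $K_T\sim0$.

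The equation $f(x,sx,z,t)$ of $T$ has weight at least $\wt(xzt)$, so $(P\in T)$ is not canonical, by (D). On the minimal resolution $\widetilde T$, we therefore have $K_{\widetilde T}\sim-\Delta$ with $\Delta$ effective and nonzero. Hence $\kappa(\widetilde T)=-\infty$.

Choose a resolution $W\to X$ on which $(x{:}y)$ defines a morphism to $\PP^1$, and let $Y$ be as in (E). A general fibre of $Y\to\PP^1$ is a nonsingular surface birational to $\widetilde T$, so its canonical class is not nef. Thus $K_Y$ is not nef over $\PP^1$, and we obtain a Mori fibre space $Y/S$ whose base maps onto $\PP^1$.
\end{proof}

\section{Singularities of type $cA_n$ on quartic $3$-folds}\label{sing}

In this section, $X$ is a terminal quartic and $(P\in X)$ is a $cA_n$ point with $n\geq3$.

\subsection{The equation near the singular point}

By (A), after a linear change of $x,y,z,t$ we have
\begin{equation}\label{factor}
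f\equiv\Phi\Psi \pmod{\mm^{n+1}},\qquad \Phi=x+p+\cdots,\quad \Psi=y+q+\cdots,
\end{equation}
where $p,q$ are quadratic forms and the dots stand for terms of order at least $3$. The polynomial $f-(x+p)(y+q)$ lies in $\mm^4$ and has degree at most $4$. Hence
\begin{equation}\label{normal}
f=(x+p)(y+q)+G
\end{equation}
for a quartic form $G(x,y,z,t)$. Let $I=(x,y)$, and let $\bar p(z,t)$, $\bar q(z,t)$ be the reductions of $p,q$ modulo $I$. Write $G=G_0+\dots+G_4$, where $G_k$ has degree $k$ in $x,y$ and degree $4-k$ in $z,t$.

\begin{lem}\label{vanish}
If $G\in I^k$ with $0\leq k\leq4$ and $n\geq k+4$, then $G_k(\bar p,\bar q,z,t)=0$.
\end{lem}

\begin{proof}
The germ $\Sigma=\{\Phi=\Psi=0\}$ is a nonsingular surface with coordinates $z,t$. Write $\ord$ for the order of the restriction of a function to $\Sigma$. On $\Sigma$ we have $x=-\bar p$ and $y=-\bar q$, up to terms of order at least $3$. The part of degree $k+4$ of $G|_\Sigma$ is therefore $(-1)^kG_k(\bar p,\bar q,z,t)$, and it suffices to show that $\ord G\geq k+5$.

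Put $U=x+p$, $V=y+q$ and $m=\max\{3,k+2\}$. By \eqref{factor}, $\ord f\geq n+1$ and $\ord f_x,\ord f_y\geq n\geq m$. The derivatives $G_x,G_y$ are cubic forms, and lie in $I^{k-1}$ if $k\geq1$. So $\ord G_x,\ord G_y\geq m$ as well. Differentiating \eqref{normal} gives
\[
\begin{pmatrix}U_x&V_x\\U_y&V_y\end{pmatrix}
\begin{pmatrix}V\\U\end{pmatrix}
=\begin{pmatrix}f_x-G_x\\f_y-G_y\end{pmatrix}.
\]
The square matrix is the identity at $P$, so $\ord U,\ord V\geq m$. Since $G=f-UV$, we get $\ord G\geq\min\{n+1,2m\}\geq k+5$.
\end{proof}

\subsection{Bounding the type of the singular point}

\begin{proof}[Proof of Proposition~\ref{bound}]
Assume that $n\geq7$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} \emph{The forms $\bar p$ and $\bar q$ have no common zero on $\PP^1$.}

We show that $\Phi,\Psi$ can be chosen so that $G\in I^4$. Suppose that $G\in I^k$ for some $0\leq k\leq3$. The polynomial $x\bar q-y\bar p$ is irreducible of bidegree $(1,2)$, and defines the graph of $(\bar p:\bar q)$ in $\PP^1_{x,y}\times\PP^1_{z,t}$. By Lemma~\ref{vanish}, $G_k$ vanishes on this graph, so
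\[
G_k=\ell\cdot(x\bar q-y\bar p).
\]
If $k=0$ or $3$, comparing bidegrees gives $G_k=0$, that is, $G\in I^{k+1}$. If $k=1$ or $2$, then $\ell$ is a linear form in $I^{k-1}$. Multiply $\Phi$ and divide $\Psi$ by the unit $1+\ell$. This replaces $p,q$ with $p+\ell x$, $q-\ell y$, leaves $\bar p,\bar q$ unchanged, and replaces $G$ with
\[
G-\ell\cdot(xq-yp)+\ell^2xy\ \in I^{k+1}.
\]
By induction on $k$, we reach $G\in I^4$, so that
\[
F=(wx+p)(wy+q)+G(x,y).
\]
As $X$ is irreducible, $G\neq0$. The map $(\bar p:\bar q)$ is not constant, so $G(\bar p,\bar q)\neq0$, and Lemma~\ref{vanish} with $k=4$ forces $n=7$. If $L$ is a linear factor of the binary form $G$, then $X$ contains the quadric surface $\{L=wx+p=0\}$.

\medskip
\noindent\textbf{Case 2.} \emph{The forms $\bar p$ and $\bar q$ have a common zero.}

After a linear change of $z,t$, the monomial $t^2$ occurs neither in $\Phi$ nor in $\Psi$. For any positive integer weights with $\wt\Phi+\wt\Psi\leq n$, the congruence \eqref{factor} gives
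\begin{equation}\label{degrees}
\ini f=\ini\Phi\cdot\ini\Psi,\qquad\text{and so}\qquad\deg\ini\Phi+\deg\ini\Psi\leq4.
\end{equation}
We apply this with the weights $(e,3,2,1)$ on $(x,y,z,t)$, for $e=3,4,5$ in turn.

For $e=3$, the initial forms are
\[
\ini\Phi=x+\alpha zt+\alpha' t^3,\qquad \ini\Psi=y+\beta zt+\beta' t^3,
\]
and $\wt f=6$. Every monomial of degree at most $4$ and weight greater than $6$ lies in $(x,y,z)^2$. So if $\alpha'=\beta'=0$, then $f\in(x,y,z)^2$, and $X$ is singular along a line. This is impossible, and by symmetry we may assume that $\beta'\neq0$. Then $\ini\Psi$ has degree $3$, and \eqref{degrees} forces $\ini\Phi=x$. In other words, all terms of $\Phi-x$ have weight at least $4$.

Now take $e=4$. Then $\wt\Phi=4$, while $\ini\Psi$ is unchanged. Since $4+3\leq n$, \eqref{degrees} again forces $\ini\Phi=x$. In particular, none of $z^2,zt,t^2$ occurs in $\Phi$. Thus $\Phi\Psi|_\Pi$ has order at least $5$. As $\deg f\leq4$, it follows that $f|_\Pi=0$, so $X$ contains the plane $\Pi$.

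It remains to exclude $n\geq8$. In that case the same step with $e=5$ gives $\ini\Phi=x$, so that $yz$ and $yt$ do not occur in $\Phi$. Hence $\Phi_y|_\Pi$ has order at least $2$. The series $\Psi|_\Pi$ has order $2$ or $3$, and $\Phi\Psi|_\Pi$ has order at least $9$ because $f|_\Pi=0$. So $\Phi|_\Pi$ has order at least $6$. From $f_y\equiv\Phi_y\Psi+\Phi\Psi_y\pmod{\mm^n}$, we see that $f_y|_\Pi$ has order at least $4$. Its degree is at most $3$, so it is zero. Therefore $F=xC+y^2Q$ for a cubic $C$ and a quadric $Q$. Then $X$ is singular along $\{x=y=C=0\}$, which has positive dimension, a contradiction.
\end{proof}

\section{Non-rigid examples}\label{examples}

\subsection{The equations}

Let $\lambda,\mu\in\CC$ be general. For $2\leq n\leq7$, define $X_n=\{F_n=0\}$ by
\begin{align*}
F_2&=w^2xy+xt^3+wy^2t+wz^3+\lambda x^4+\mu y^4,\\
F_n&=(wx-z^2)^2-(wy-t^2)^2+M_n+\lambda x^4+\mu y^4\qquad(3\leq n\leq7).
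\end{align*}
The following table gives $M_n$, together with the data that describe the singular point.
\[
\begin{array}{c||c|c|c}
n&M_n&(a,b)&g_n\\
\hline\hline
2&&(3,7)&z^3+t^7\\
3&z^4+y^3t&(4,7)&z^4+t^7\\
4&xz^3&(5,8)&z^5+\mu t^8\\
5&x^2z^2+y^3t&(6,7)&z^6+t^7\\
6&x^3z&(7,8)&z^7+\mu t^8\\
7&0&(8,8)&\lambda z^8+\mu t^8
\end{array}
\]

\begin{pro}\label{family}
The quartic $X_n$ is terminal, its only singular point is $P$, and this point is of type $cA_n$. It is factorial for $2\leq n\leq6$. For all $2\leq n\leq7$, it is birational to a Mori fibre space with positive dimensional base.
\end{pro}

\begin{proof}
\textbf{The singular locus.} As $\lambda$ and $\mu$ vary, the base locus of the quartics $X_n$ is contained in $\Pi$. By Bertini's theorem, $\Sing X_n\subset\Pi$. On $\Pi$ we have $(F_2)_w=z^3$ and $(F_2)_x=t^3$. For $n\geq3$, the restrictions of $(F_n)_z$ and $(F_n)_t$ to $\Pi$ are nonzero constant multiples of $z^3$ and $t^3$. Hence $X_n$ is nonsingular away from $P$.

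\medskip
\noindent\textbf{The singular point.} We choose local coordinates $(u,v,z,t)$ at $P$ such that $\ini f=uv+g_n$ for the weights $(\frac12,\frac12,\frac1a,\frac1b)$.

For $n=2$, take $u=x+t(y-t^3)$ and $v=y+t^3$. Then
\[
f=uv+z^3+t^7+\lambda x^4+\mu y^4.
\]
Here $x=u-tv+2t^4$ and $y=v-t^3$ have weights $\frac12$ and $\frac37$, so $x^4$ and $y^4$ have weight $>1$.

For $n\geq3$, define $u,v$ by $x=z^2+\frac12(u+v)$ and $y=t^2+\frac12(u-v)$. Then
\[
f=uv+M_n+\lambda x^4+\mu y^4.
\]
We have $\ini y=t^2$ and $\wt x=\frac2a$. If $n\geq4$, then $\ini x=z^2$. If $n=3$, then $x$ appears only in the term $\lambda x^4$, of weight $2$. So we find $\ini f$ by substituting $z^2,t^2$ for $x,y$ and discarding the terms of weight $>1$. The result is $uv+g_n$.

By Lemma~\ref{local}, $(P\in X_n)$ is of type $cA_n$, and $X_n$ is terminal by (A). For $n\leq6$, the integers $a,b$ are coprime, so $X_n$ is factorial at its only singular point.

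\medskip
\noindent\textbf{The pencil.} None of the $X_n$ contains $\Pi$. For $n=2$, give $(x,y,z,t)$ the weights $(3,3,2,1)$; then $\wt f=6=\wt(xzt)$. For $n\geq3$, give them the weights $(2,2,1,1)$; then $\wt f=4=\wt(xzt)$. In both cases Lemma~\ref{pencil} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (C), a factorial quartic contains no plane and no quadric surface, so part 1 follows from Proposition~\ref{bound}. Part 2 follows from Proposition~\ref{family}. For part 3, write the equation as in \eqref{normal}. For the weights $(2,2,1,1)$, we have $\wt f\geq4=\wt(xzt)$. Since $\Pi\not\subset X$ by (C), Lemma~\ref{pencil} shows that $X$ is non-rigid.
\end{proof}

\subsection{Examples with a $cA_7$ point}

The quartic $X_7$ shows that Proposition~\ref{bound} is sharp. It is terminal, has a single $cA_7$ point, and is birational to a Mori fibre space with positive dimensional base. Thus factoriality is the only property that has to be given up when $n=7$.

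\begin{rem}\label{notfactorial}
Put $A=wx-z^2$ and $B=wy-t^2$. In our coordinates, the $cA_7$ example of \cite[Section 4.2]{AK16} is defined by
\[
A^2-B^2+x^2A+x^4+y^4=\bigl(A+\tfrac12x^2+B\bigr)\bigl(A+\tfrac12x^2-B\bigr)+\tfrac34x^4+y^4.
\]
It contains the quadric surface $\{y-\zeta x=A+\frac12x^2+B=0\}$, where $\zeta^4=-\frac34$, and so it is not factorial. The same obstruction is noted in \cite[Section 4.1]{AK16} for the quartic $A^2-B^2+x^4+y^4=0$.
\end{rem}

\end{document}
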